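# Walker Geometry on Closed Four-Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

Law and Matsushita located the obstruction to lifting the projective spinor field of a four-dimensional Walker geometry, and asked what topological conditions such a geometry imposes on a compact manifold. We prove an extension theorem for Walker geometry near tori transverse to the null distribution. It implies that every closed orientable four-manifold with a free circle action carries a Walker geometry, and that every finitely presented group is a free factor of the fundamental group of a closed Walker four-manifold. We also compute the lifting obstruction. All of these manifolds carry a nowhere-vanishing recurrent real spinor.

2020 MSC: 53C27, 53C50, 57R30

## 1. Introduction

All objects are smooth and closed manifolds are connected. The results we quote from differential topology are stated in the Appendix. A four-dimensional *Walker geometry* $(M,g,\mathcal D)$ is a neutral metric $g$ together with a parallel field $\mathcal D$ of totally null two-planes. Walker [18] found its local form. The integral surfaces of $\mathcal D$ are flat affine surfaces whose linear holonomy is dual to that of the foliation; see [16] and [4].

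Law and Matsushita [13] described $\mathcal D$ by a projective spinor field $[\pi^{A'}]$. Their global result, [13, Theorem 5.3], assumes a Walker geometry, an $SO^+(2,2)$-reduction and a spin structure, and places the obstruction to lifting $[\pi^{A'}]$ in $H^1(M,\mathbf Z_2)$. In the same section they ask what topological conditions a Walker geometry imposes on a compact manifold beyond those needed to reduce the frame bundle.

Compact examples have come from special constructions, such as those on tori and Kodaira surfaces [14], [5], and from Lagrangian foliations. Restrictions are known under further hypotheses on the curvature [3] or in the presence of two null conformal Killing fields [2]. We know of no earlier closed four-dimensional example that is not aspherical. We prove the following.

- **Every closed orientable four-manifold with a free circle action carries a Walker geometry** (4.1). This includes $S^1\times Y$ for every closed orientable three-manifold $Y$. On this class the answer to the question of [13] is that there is no condition.
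- **For every finitely presented group $G$, some closed Walker four-manifold has fundamental group $G*F_r$**, with $F_r$ free of finite rank (4.3).
- The distributions obtained are orientable, and $[\pi^{A'}]$ lifts globally for exactly one spin structure. Every element of $H^1(M,\mathbf Z_2)$ occurs as the obstruction for some spin structure (5.2).

Our examples have Euler characteristic zero, and we do not settle the question of [13] for all closed manifolds.

The method follows Thurston's construction of foliations [17], in which the failure of integrability is confined to holes and the holonomy of each hole is factorized using a theorem of Herman. Open books are used for a similar purpose in [12]. The new difficulty is the affine structure of the leaves. We correct it by many small dislocations, an idea related to the homogenization result of [11], and construct smooth Walker geometries that replace the singular cores of the dislocations.

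Section 2 contains the local models and §3 the extension theorem. The existence results are in §4, and §5 treats spinors. We first record the form of the Walker condition that we use, which is a restatement of Walker's theorem.

For a two-plane field $\mathcal D$ put $N=TM/\mathcal D$. Suppose $\mathcal D$ is integrable, with Frobenius coordinates $(p^1,p^2,y^1,y^2)$ and $\mathcal D=\ker dy^1\cap\ker dy^2$. An $N^*$-valued form along $\mathcal D$ is written $\sum\zeta_i\otimes dy^i$. Let $d_{\mathcal D}$ be exterior differentiation of the $\zeta_i$ with $y$ held fixed. It does not depend on the coordinates.

A *formal Walker structure* is a pair $(\mathcal D,\omega)$, where $\mathcal D$ is a two-plane field and $\omega:\mathcal D\to N^*$ is an isomorphism. We regard $\omega$ as an $N^*$-valued one-form along $\mathcal D$. The pair is a *Walker structure* if $\mathcal D$ is integrable and $\omega$ is *closed*, meaning $d_{\mathcal D}\omega=0$.

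**1.1 Lemma**

*A neutral metric $g$ with $\mathcal D$ totally null defines a formal Walker structure by $\omega(X)=g(X,\cdot)$, and every formal Walker structure arises in this way. The distribution is parallel iff $(\mathcal D,\omega)$ is a Walker structure.*

*Proof.* Given $(\mathcal D,\omega)$, choose a complement to $\mathcal D$, declare both subbundles totally null, and pair them by $\omega$.

A parallel distribution is integrable, so for the last assertion we may use Frobenius coordinates. Write $\partial_a=\partial/\partial p^a$. Since $\mathcal D=\mathcal D^\perp$, it is parallel iff $g(\nabla_Z\partial_a,\partial_b)=0$ for all $Z$. The Koszul formula gives zero for $Z=\partial_c$, and
$$2g(\nabla_{\partial/\partial y^i}\partial_a,\partial_b)=\partial_a\,\omega_i(\partial_b)-\partial_b\,\omega_i(\partial_a).\qquad\square$$

**1.2 Observation**

A Lagrangian foliation of a symplectic form $\Omega$ is a Walker structure with $\omega(X)=\Omega(X,\cdot)$; compare [19]. Indeed, $d_{\mathcal D}\omega$ is the component of $d\Omega$ with two arguments in $\mathcal D$. Note also that multiplying $\omega$ by a nonzero constant preserves the Walker condition.

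## 2. Local Models Near a Transverse Torus

Let $T=\mathbf R^2/\mathbf Z^2$, with coordinates $\theta$, and let $B$ be the closed unit disc in $\mathbf R^2=\mathbf C$, with coordinate $w$. For $U\subset\mathbf R^2$, a *connexion* on $U\times T$ is a plane field transverse to the tori $\{w\}\times T$. It has an equation $d\theta=V(w,\theta)\,dw$, and is called *flat* when integrable.

For a connexion, $\mathcal D$ projects isomorphically to $TU$, and $N$ is identified with the tangent bundle of the tori. Thus $\omega$ is equivalent to a map $A:U\times T\to GL(2,\mathbf R)$, by
$$\omega(X)(v)=\bigl(A\,dw(X)\bigr)\cdot v,\qquad X\in\mathcal D,\quad v\text{ tangent to }T.\tag{2.1}$$

The *standard* Walker structure has $V=0$ and $A=I$. It is the foliation of $T^*T$ by its fibres, so it is preserved by translations in $w$ and by cotangent lifts of diffeomorphisms of $T$.

**2.1 The Turbulent Model**

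Put $z=\theta^1+i\theta^2$. For $0\ne a\in\mathbf C$ let $\kappa=ia/2\pi$, and consider
$$\bar w\,dz=\kappa\,d\bar w.\tag{2.2}$$
In the complex coordinates $(\bar w,z)$ this is a nonsingular holomorphic foliation, of the kind called turbulent in [7]. Its leaves are Lagrangian for $\operatorname{Re}(d\bar w\wedge dz)=\sum dw^i\wedge d\theta^i$, so it is a Walker structure with orientable distribution.

The torus $w=0$ is a leaf. For $w\ne0$ the model is a flat connexion with $A=I$. On a circle about the origin it reads $dz=a\,d(\arg w)/2\pi$, so parallel transport round the circle is the path of translations by $ta$, $0\le t\le1$.

**2.2 Lemma**

*There is a Walker structure $(\mathcal D_1,\omega_1)$ on $B\times T$, with $\mathcal D_1$ orientable and standard for $|w|\ge1/4$, having the following property. Every $N^*$-valued two-form $\eta$ along $\mathcal D_1$ supported in $\{1/3\le|w|\le1/2\}$ equals $d_{\mathcal D_1}\zeta$, where $\zeta$ is supported in $\{|w|\le3/4\}$ and depends linearly and $C^\infty$-continuously on $\eta$.*

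*Proof.* Choose $\gamma\in\mathbf R^2$ with $|e^{2\pi i n\cdot\gamma}-1|\ge c|n|^{-3}$ for some $c>0$ and all $0\neq n\in\mathbf Z^2$; almost every $\gamma$ will do. Let $R$ be translation by $\gamma$. Let $\Omega_0^1$ be the space of one-forms on $T$ whose two coefficients have mean zero. By Fourier series, $1-R_*$ has a continuous inverse on $\Omega^1_0$.

*A dipole.* Put $r=1/100$, $w_\pm=\pm r/2$ and $\kappa=i\gamma/2\pi$. The form
$$\kappa\,d\log\frac{\bar w-\bar w_+}{\bar w-\bar w_-}$$
is exact off the segment $[w_-,w_+]$. Subtracting differentials of cut-off primitives gives a closed form $\beta$ on $\mathbf C\setminus\{w_\pm\}$ which vanishes for $|w|\ge r$ and equals $\pm\kappa\,d\bar w/(\bar w-\bar w_\pm)$ near $w_\pm$.

The connexion $dz=\beta$ with $A=I$ is a Walker structure, because $\omega=\sum dw^i\otimes(d\theta^i-\beta^i)$ and the forms $d\theta^i-\beta^i$ are closed. By 2.1 it extends over $w_\pm$. Call the result the dipole.

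Fix a two-form $b$ of integral one, supported in a small disc in $\{2r<|w|<3r\}$. Take a simple closed curve in $\{|w|<3r\}$ which passes through this disc and encloses $w_+$ but not $w_-$. Going slightly more than once along a band about the curve gives an orientation-preserving immersion $j$ of an open rectangle $E$ which covers the disc twice. Let $b_0,b_1$ be the two lifts of $b$, and choose a compactly supported one-form $\tau$ on $E$ with $d\tau=b_0-b_1$.

Parallel transport lifts $j$ to a local diffeomorphism $J:E\times T\to\mathbf C\times T$ taking each $E\times\{\theta\}$ into a leaf. We normalize it to be the identity of $T$ over $\operatorname{supp}b_0$. It is then $R$ over $\operatorname{supp}b_1$. Push-forward by $J$, summing over preimages, commutes with $d_{\mathcal D}$. Hence
$$d_{\mathcal D}\,J_*(\tau\otimes\alpha)=b\otimes(\alpha-R_*\alpha),\qquad \alpha\in\Omega^1(T).\tag{2.3}$$
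So in the dipole, $b\otimes\alpha$ has a primitive supported in $\{|w|<3r\}$ for every $\alpha\in\Omega^1_0$. The primitive is linear and continuous in $\alpha$.

*Two dipoles.* For small $s\neq0$ define a diffeomorphism $h$ of $T$ by
$$h^{-1}(\theta)=(\theta^1+s\sin2\pi\theta^1,\ \theta^2+s\sin2\pi\theta^2).$$
The forms $\alpha_1=\cos(2\pi\theta^2)\,d\theta^1$ and $\alpha_2=\cos(2\pi\theta^1)\,d\theta^2$ lie in $\Omega_0^1$. The mean of $h_*\alpha_i$ is $(-\pi s+O(s^2))\,d\theta^i$, so these two means are independent.

Insert two dipoles in the standard structure. Place the first by the translation $w\mapsto w+1/8$. Place the second by the cotangent lift of $h$ followed by $w\mapsto w-1/8$. This defines $(\mathcal D_1,\omega_1)$.

Let $O$ be the disc $|w|<3/4$ with the closed discs of radius $3r/2$ about $\pm1/8$ removed. For small $s$ the structure is standard over $O$, and both images of $\operatorname{supp}b\times T$ lie over $O$. For a two-form $\eta$ compactly supported over $O$, let $\int\eta\in\Omega^1(T)$ be its integral in $w$.

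The second dipole supplies two exact forms with integrals $h_*\alpha_1$ and $h_*\alpha_2$. Subtract from $\eta$ the unique combination of these which leaves an integral in $\Omega_0^1$. The first dipole supplies an exact form with that integral; subtract it too. The remainder has integral zero and is supported over a fixed compact subset of the connected set $O$. It is exact by A.1. Every step is linear and continuous. $\square$

**2.3 Proposition**

*Let $\mathcal D$ be the standard connexion on $B\times T$. If $\omega$ is sufficiently $C^\infty$-close to the standard form $\omega_0$ and is closed for $|w|\ge1/2$, then some Walker structure on $B\times T$, with orientable distribution, agrees with $(\mathcal D,\omega)$ near the boundary.*

*Proof.* Choose a function $\chi(w)$ equal to zero for $|w|\le1/3$ and to one for $|w|\ge1/2$. Along $\mathcal D_1$ put $\omega'=\omega_1+\chi(\omega-\omega_0)$. The form $\eta=d_{\mathcal D_1}\omega'$ is supported in $\{1/3\le|w|\le1/2\}$ and tends to zero as $\omega\to\omega_0$.

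With $\zeta$ from 2.2, the form $\omega'-\zeta$ is closed and equals $\omega$ near the boundary. It tends to $\omega_1$, so it is an isomorphism when $\omega$ is close enough to $\omega_0$. $\square$

## 3. Walker Geometry on a Tube

A *tube* for a plane field $\mathcal D$ is an embedded copy of $B\times T$ on which $\mathcal D$ is a connexion. We now remove the smallness and flatness assumptions from 2.3. Each modification below inserts an orientable plane field into a tube and retains the old field on a connected collar, so it preserves orientability.

**3.1 Lemma**

*Let $\mathcal D$ be a flat connexion on $U\times T$, with $U\subset\mathbf R^2$ open. If $(\mathcal D,\omega)$ is a formal Walker structure and $d_{\mathcal D}\omega$ has compact support, then some Walker structure agrees with it outside a compact set.*

*Proof.* Let $\eta=d_{\mathcal D}\omega$ be supported over a compact set $K$. Choose $\Lambda>0$ and then $\delta>0$ so that, over a compact neighbourhood of $K$ and for all $s\in\mathbf R^2$,
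$$|\Lambda As|\le1\ \Rightarrow\ |s|<\tfrac12,\qquad |s|\le\delta\ \Rightarrow\ |\Lambda As|<\tfrac12.\tag{3.1}$$
On $Q=(-1,1)^2$ fix a compactly supported function $\psi$ whose integer translates sum to one. Fix also a two-form $b$ of integral one supported in $|s|<\delta$.

For small $\varepsilon>0$ let $w_k$ be the points of $\varepsilon\mathbf Z^2$ for which $Q_k=w_k+\varepsilon Q$ meets $K$. Over $Q_k$ use $s=(w-w_k)/\varepsilon$, and extend $\theta$ from the torus over $w_k$ by parallel transport. In these coordinates $\mathcal D$ is standard.

The estimates below hold in every $C^j$ norm in $(s,\theta)$, uniformly in $k$, by compactness. They may be transferred between overlapping squares, since the coordinate changes are translations in $s$ and uniformly bounded diffeomorphisms in $\theta$. With $A_k(\theta)=A(w_k,\theta)$,
$$\omega=\varepsilon\,(A_k\,ds)\cdot d\theta+O(\varepsilon^2),\qquad \eta=O(\varepsilon^2).\tag{3.2}$$

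By A.1,
$$\psi(s)\eta=d_{\mathcal D}\zeta_k+b\otimes\alpha_k,$$
where $\alpha_k\in\Omega^1(T)$ and $\zeta_k=O(\varepsilon^2)$ is compactly supported over $Q_k$. At most four squares contain any point. Therefore $\omega'=\omega-\sum\zeta_k$ also satisfies the first estimate in (3.2), and is an isomorphism for small $\varepsilon$. Its derivative $d_{\mathcal D}\omega'$ is supported in the sets $\{|s|\le\delta\}$.

Over $Q_k$ put $x=\Lambda A_k(\theta)s$. By (3.1) the sets $\{|x|\le1\}$ are disjoint copies of $B\times T$, and in each of them $\omega'$ is closed for $|x|\ge1/2$. In the coordinates $(x,\theta)$ the connexion is still standard, and
$$(\Lambda/\varepsilon)\,\omega'=dx\cdot d\theta+O(\varepsilon).$$
For small $\varepsilon$, apply 2.3 in each of these sets and multiply the resulting form by $\varepsilon/\Lambda$. $\square$

**3.2 Lemma**

*Let $(\mathcal D,\omega)$ be a formal Walker structure on $B\times T$ which is Walker near the boundary. Suppose $\mathcal D$ is a connexion and $A$ is homotopic to the constant map $I$. Then some Walker structure on $B\times T$ agrees with it near the boundary.*

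*Proof.* Parallel transport round $\partial B$ defines an element $f$ of the universal cover $\widetilde{\mathrm{Diff}}_0(T)$. By A.2,
$$f=\prod_{j=1}^m g_j\,\tau_{a_j}\,g_j^{-1},\qquad a_j\ne0,$$
where $\tau_a$ is the path of translations by $ta$.

Retain $\mathcal D$ only near $\partial B\times T$. Choose disjoint interior discs $B_j$ with centres $w_j$, and put the turbulent model with parameter $a_j$ over $B_j$. Join the discs to the boundary collar by disjoint strips. Extend the connexion flatly over the strips, choosing the parallel transports so that the loops round the $B_j$ have holonomy $g_j\tau_{a_j}g_j^{-1}$, in the order of the factorization.

What remains of $B$ is a disc whose boundary holonomy is trivial in $\widetilde{\mathrm{Diff}}_0(T)$. Parallel transport near its boundary therefore extends to a smooth map from the disc to $\mathrm{Diff}_0(T)$. This map extends the connexion flatly over the disc.

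By the hypothesis on $A$, we may change it away from $\partial B$ so that $A=I$ over each $B_j$. Use (2.1) to define $\omega$ off the centres. It agrees with the turbulent model near each centre and so extends over it. Now $\mathcal D$ is a flat connexion over $\operatorname{int}B\setminus\{w_1,\dots,w_m\}$, and $d_{\mathcal D}\omega$ has compact support there. Apply 3.1. $\square$

**3.3 Observation**

For a flat connexion, $\omega$ can be made closed near the preimage of an embedded circle in the base. Take coordinates $(t,s)$ in which the circle is $s=0$, and write $d_{\mathcal D}\omega=dt\wedge ds\otimes\eta_0$. Integrating along the leaves, solve $\partial_sZ=\eta_0$ with $Z=0$ at $s=0$. Then $\omega+dt\otimes Z$ is closed. Since $Z=O(s)$, cutting off $Z$ in a sufficiently thin band leaves an isomorphism.

The same argument applies to an arc near whose ends $\omega$ is already closed, and makes no change near those ends.

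**3.4 Theorem**

*Let $(\mathcal D,\omega)$ be a formal Walker structure on a four-manifold $M$. Suppose it is Walker outside a compact subset of the interiors of finitely many disjoint tubes. Then $M$ has a Walker structure which agrees with $(\mathcal D,\omega)$ outside the tubes. Its distribution is orientable if $\mathcal D$ is.*

*Proof.* Work in one tube, with the structure Walker outside $K\times T$, where $K\subset\operatorname{int}B$ is compact. We reduce to thin tubes that satisfy the homotopy hypothesis of 3.2.

Choose $q:\mathbf R\to\mathbf R$ with $q(t+1)=q(t)+1$ and $q'$ supported within distance $1/10$ of $\mathbf Z$. Choose $\chi$ compactly supported in $\operatorname{int}B$ and equal to one near $K$. Put
$$q_\varepsilon(w)=\varepsilon\bigl(q(w^1/\varepsilon),q(w^2/\varepsilon)\bigr),\qquad H_\varepsilon(w)=w+\chi(w)\bigl(q_\varepsilon(w)-w\bigr).$$
Then $H_\varepsilon-\mathrm{id}=O(\varepsilon)$ uniformly, and $dH_\varepsilon$ is bounded. Replace the connexion by its pullback under $H_\varepsilon$, and retain the matrix $A$. Nothing changes near the boundary, and the new coefficient $V$ is bounded independently of $\varepsilon$.

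The curvature of the pullback vanishes wherever $H_\varepsilon(w)\notin K$ or $dH_\varepsilon$ has rank less than two. For small $\varepsilon$ it is therefore supported over the interiors of finitely many disjoint discs $B_k$ of radius $\varepsilon/3$, centred at points $w_k\in\varepsilon\mathbf Z^2$.

Write the polar decomposition $A(0,\theta)=P(\theta)C(\theta)$, with $P$ positive definite and $C$ orthogonal. On $B_k\times T$ use the coordinates $(x,\theta)$, where
$$x=(3/\varepsilon)\,C(\theta)(w-w_k).$$
On the tori $x=\text{constant}$ one has $dw=O(\varepsilon)\,d\theta$. As $V$ is bounded, these tori are transverse to $\mathcal D$ for small $\varepsilon$. Thus $(x,\theta)$ makes $B_k\times T$ into a tube. The matrix (2.1) in this tube is
$$(\varepsilon/3)\bigl(AC^{-1}+O(\varepsilon)\bigr),$$
with a uniform error. It is homotopic to $P$, and hence to $I$.

By 3.3, make $\omega$ closed near each $\partial B_k\times T$. This small change does not affect the homotopy class. Apply 3.2 to each new tube, and apply 3.1 over $\operatorname{int}B\setminus\bigcup B_k$. $\square$

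## 4. Circle Actions and Fundamental Groups

By 1.1 and 3.4, it suffices to construct formal Walker structures whose defects lie in disjoint tubes. For a circle bundle, an open book of the base provides the tubes.

**4.1 Theorem**

*Every closed orientable four-manifold $M$ with a free circle action carries a Walker geometry with orientable distribution.*

*Proof.* The manifold $M$ is a principal circle bundle over a closed orientable three-manifold $Y$. By A.3, $Y$ has an open book $\mu:Y\setminus L\to\mathbf R/\mathbf Z$ and a nowhere-zero vector field $X$ such that $X$ is tangent to $L$, $d\mu(X)>0$ off $L$, and $TY/\mathbf RX$ is trivial.

Near each component of $L$ take a thin solid torus with coordinates $(\rho e^{2\pi i\mu},\lambda)$, $\rho\le1$, in which $d\lambda(X)>0$. Choose $f(\rho)\in[0,1]$ equal to one near zero and to zero for $\rho\ge1/3$. Put
$$\nu=f\,d\lambda+(1-f)\,d\mu$$
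in these solid tori, and $\nu=d\mu$ elsewhere. Since $\nu(X)>0$, the plane field $\xi=\ker\nu$ is trivial. Each solid torus is the product of a disc with the circles $t\mapsto(e^{2\pi it}w,t)$. These circles are transverse to $\xi$, since $\nu$ takes the value one on their tangents.

The pages are connected, so every loop of $\mu$-degree one is homotopic to a section of $\mu$. Such loops generate $H_1(Y\setminus L)$, and hence $H_1(Y)$. Choose finitely many disjoint sections which generate $H_1(Y)$ and avoid the solid tori already chosen. Surround them by disjoint solid tori $B\times S^1$ in which $\mu$ is the second coordinate. Their circles are also transverse to $\xi$.

Denote the solid tori of both kinds by $W_j$. Let $Y_0$ be the complement of the open concentric solid tori of half the radius. Then $\mu:Y_0\to S^1$ is a bundle whose fibre $F$ is a compact connected surface with boundary. The Euler class of $M\to Y$ is dual to a combination of the chosen sections, so $M$ is trivial over $Y_0$. Let $\phi$ be the fibre coordinate there, and extend $d\phi$ to a principal connexion form $\vartheta$ on $M$. Put
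$$\mathcal D=\ker\nu\cap\ker\vartheta.$$
This plane field is isomorphic to the pullback of $\xi$, and $(\nu,\vartheta)$ is a frame of $N^*$.

We next find a map $x=(x^1,x^2):Y_0\to\mathbf R^2$ which immerses each fibre. Write $Y_0$ as the mapping torus of $m:F\to F$. A global coframe of $\xi$ gives a path of coframes of $F$ whose ends are related by $m$. By A.4, we may first deform its ends to $dx_0$ and $d(x_0\circ m)$ for an immersion $x_0$. We may then deform the path, with its ends fixed, to the differentials of a path of immersions. Taking this path smooth and stationary near its ends defines $x$.

By construction, $(dx^1,dx^2)|_\xi$ is homotopic to the restriction of a global coframe of $\xi$. It therefore extends to a coframe $(a^1,a^2)$ of $\xi$ on $Y$. Set
$$\omega=a^1\otimes\nu+a^2\otimes\vartheta.$$
Over $Y_0$, the distribution is $\ker d\mu\cap\ker d\phi$ and $\omega=dx^1\otimes d\mu+dx^2\otimes d\phi$. So the structure is Walker there.

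The preimage in $M$ of a circle transverse to $\xi$ is a torus transverse to $\mathcal D$. Hence the preimages of the $W_j$ are disjoint tubes, and 3.4 applies. $\square$

In particular, $S^1\times S^3$, $S^2\times T^2$ and the product of a circle with any closed orientable hyperbolic three-manifold carry Walker geometries. The first has no symplectic form, so its geometry cannot be obtained from 1.2.

To change the fundamental group we use the analogue of Luttinger surgery; see [1] for the symplectic case.

**4.2 Surgery on a Transverse Torus**

Let an embedded torus, identified with $T$, be transverse to $\mathcal D$ in a region where $(\mathcal D,\omega)$ is Walker. Its tangent bundle is identified with $N$, so the vectors $\omega^{-1}(d\theta^i)$ frame its normal bundle. A thin tubular neighbourhood with this framing is a tube in which $A$ is close to a positive multiple of $I$.

For $\ell\in\mathbf Z^2$, cut out the tube and reglue it by the collar map
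$$(w,\theta)\mapsto\bigl(w,\ \theta+\ell\arg w/2\pi\bigr).\tag{4.1}$$
The new meridian is the sum of the old meridian and $\ell$. The map (4.1) acts by a translation on each torus. On the collar of the new tube, $\mathcal D$ is therefore a connexion and $A$ is still close to a positive multiple of $I$. Both extend over the new tube, which then satisfies the hypothesis of 3.4.

**4.3 Theorem**

*For every finitely presented group $G$ there are an integer $r$ and a closed four-dimensional Walker geometry, with orientable distribution, whose fundamental group is $G*F_r$.*

*Proof.* Let $\Sigma$ be a closed oriented surface whose fundamental group maps onto $G$. Let $M$ be the product of its unit tangent bundle with $S^1$, so that $p:M\to\Sigma$ is a principal $T$-bundle. Both $p^*T\Sigma$ and the vertical bundle are trivial. Hence every plane field transverse to the fibres is part of a formal Walker structure.

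The kernel of $\pi_1(M)\to G$ is normally generated by finitely many loops $\gamma_1,\dots,\gamma_r$. Take them disjoint and embedded, with projections immersed in $\Sigma$ and having only transverse double points. Enlarge the union of the projections to a graph $\Gamma$ whose complementary regions are discs.

Near each vertex, trivialize $p$ so that the strands of the $\gamma_i$ are horizontal. Over each edge, lift the tangent field of the edge to a vector field which matches these trivializations at the ends and is tangent to the strand above the edge, if there is one. Add a sufficiently strong vertical contraction towards one strand of each $\gamma_i$. The linear return map of $\gamma_i$ is then a contraction.

The flows trivialize $p$ along the edges. Extend these trivializations over thin bands, compatibly with those near the vertices. This gives a flat connexion near $p^{-1}(\Gamma)$, which we extend to a plane field $\mathcal D$ transverse to all fibres.

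Choose an isomorphism $\omega$. Near each vertex, make its matrix independent of the base point in the flat trivialization, so that $\omega$ is closed there. Apply 3.3 along the edges. The structure is now Walker over a neighbourhood of $\Gamma$. The rest of $M$ lies inside disjoint tubes over discs in $\Sigma\setminus\Gamma$.

In the pullback of $p$ to the circle parametrizing $p\circ\gamma_i$, the loop $\gamma_i$ is a hyperbolic attracting orbit of the horizontal flow. It has an arbitrarily thin solid torus neighbourhood $V_i$, with meridian discs in the fibres and boundary transverse to the flow. We take the $V_i$ so thin that they embed disjointly in the Walker region of $M$ and miss the tubes. Since $\mathcal D\cap TV_i$ is the flow direction, $T_i=\partial V_i$ is transverse to $\mathcal D$.

A neighbourhood $U_i$ of $V_i$ is $S^1\times B^3$, and $T_i$ is the product of $S^1$ with an unknot. Thus $\pi_1(U_i\setminus T_i)=\mathbf Z^2$, generated by $\gamma_i$ and the meridian $m_i$ of $T_i$. Van Kampen's theorem gives
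$$\pi_1\Bigl(M\setminus\bigcup T_i\Bigr)=\bigl(\pi_1(M)*\langle m_1,\dots,m_r\rangle\bigr)\big/\langle\!\langle[m_i,\gamma_i]\rangle\!\rangle.\tag{4.2}$$

We compute the framing of 4.2. Let $c\subset T_i$ bound a meridian disc $\Delta$ of $V_i$, and choose coordinates on $T_i$ with $d\theta^1(\dot c)=1$. Along $c$, the covector $d\theta^1$ has winding number $\pm1$ relative to a trivialization of $N^*|_\Delta=T^*\Delta$. The isomorphism $\omega$ and the nowhere-zero flow direction both extend over $\Delta$. So $\omega^{-1}(d\theta^1)$ winds $\pm1$ times relative to the flow direction.

Pushing $c$ along the flow gives a contractible loop in the interior of $V_i$. Its push-off in the framing of 4.2 therefore represents $m_i^{\pm1}$. The push-off of a longitude represents $\gamma_im_i^k$ for some $k$. It follows that pushing off is an isomorphism $\pi_1(T_i)\to\pi_1(U_i\setminus T_i)$.

Choose $\ell_i$ with image $\gamma_im_i^{-1}$ and perform the surgeries (4.1). The new meridians represent the $\gamma_i$. By (4.2), the resulting manifold has fundamental group $G*F_r$. Its formal Walker structure is Walker outside the old tubes and the $r$ reglued tubes, so 3.4 completes the proof. $\square$

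## 5. Global Lifts of $[\pi^{A'}]$

We return to the lifting problem of [13]. Recall that $\mathrm{Spin}^+(2,2)=SL(2,\mathbf R)\times SL(2,\mathbf R)$ acts on $\mathbf R^{2,2}=S\otimes S'$, and that $\mathcal D=S\otimes\pi$. Given a spin structure, $[\pi^{A'}]$ is a line subbundle $\mathcal L\subset S'_M$. The obstruction of [13, Theorem 5.3] is represented by the signs of the transition functions of $\mathcal L$, so it equals $w_1(\mathcal L)$. The following elementary lemma evaluates it.

**5.1 Lemma**

*An orientation of the distribution of a four-dimensional Walker geometry determines an $SO^+(2,2)$-reduction and a spin structure $\mathfrak s_{\mathcal D}$ over it. For $a\in H^1(M,\mathbf Z_2)$, the obstruction to lifting $[\pi^{A'}]$ in the spin structure $\mathfrak s_{\mathcal D}+a$ is $a$.*

*Proof.* The frame bundle reduces to the stabilizer of an oriented totally null plane. This group is $P=GL^+(2,\mathbf R)\ltimes\mathbf R$, which is connected and so lies in $SO^+(2,2)$.

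Its preimage in the spin group is $SL(2,\mathbf R)\times H$, where $H$ stabilizes the line $\mathbf R\pi$. Let $H^+$ be the index-two subgroup preserving the ray of $\pi$. The kernel of the spin covering is generated by $(-1,-1)$, so $SL(2,\mathbf R)\times H^+$ maps isomorphically onto $P$.

The inverse isomorphism defines $\mathfrak s_{\mathcal D}$. For this spin structure $\mathcal L$ has positive transition functions and is trivial. Changing the spin structure by $a$ tensors $S'_M$, and hence $\mathcal L$, with the real line bundle whose first Stiefel–Whitney class is $a$. $\square$

**5.2 Theorem**

*Let $M$ be any closed orientable four-manifold with a free circle action, or any of the manifolds of 4.3. Then $M$ has a neutral metric, an $SO^+(2,2)$-reduction, a spin structure and a global nowhere-vanishing real spinor field satisfying*
$$\nabla_b\pi^{A'}=P_b\,\pi^{A'}$$
*for some one-form $P_b$. This is the only spin structure over the given reduction in which $[\pi^{A'}]$ lifts. As the spin structure varies, the obstruction takes every value in $H^1(M,\mathbf Z_2)$ exactly once.*

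*Proof.* By 4.1 or 4.3, $M$ has a Walker geometry with orientable distribution. Apply 5.1, and take a nowhere-zero section of $\mathcal L$ for $\mathfrak s_{\mathcal D}$. Since $\mathcal D=S_M\otimes\mathcal L$ is parallel, so is $\mathcal L$. This is the displayed equation. $\square$

**5.3 Remarks**

The spinors in 5.2 are recurrent. We make no claim that these manifolds admit parallel spinors. A global parallel spinor gives a transverse area form invariant under holonomy, whereas the closed leaf in 2.1 has contracting holonomy.

Free circle actions force the Euler characteristic to vanish, and the surgeries of 4.2 preserve it. The arguments here do not decide whether a closed Walker four-manifold can have nonzero Euler characteristic, for example whether the K3 surface carries a Walker geometry.

## Appendix: Results from Differential Topology

**A.1 The Poincaré Lemma with Compact Support**

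Let $O\subset\mathbf R^2$ be open and connected, $K\subset O$ compact, and $b$ a compactly supported two-form on $O$ of integral one. There is a linear operator $\mathcal P$, from two-forms supported in $K$ to one-forms supported in a fixed compact subset of $O$, such that
$$d\mathcal P\eta=\eta-\Bigl(\int\eta\Bigr)b.$$
It is bounded in every $C^j$ norm and commutes with differentiation in parameters. On a rectangle it is given by successive integration in the two variables. The general case follows from a partition of unity, since any two compactly supported forms of integral one differ by the differential of a compactly supported form.

**A.2 Herman's Theorem**

Write $R_a$ for translation of $T$ by $a$. There is a $\gamma$ such that
$$T\times\mathrm{Diff}(T)\to\mathrm{Diff}(T),\qquad(a,g)\mapsto R_a\,g\,R_\gamma\,g^{-1}R_{-\gamma}$$
has a smooth right inverse near the identity, taking the identity to $(0,\mathrm{id})$. See [10], and [9, §2] for this formulation.

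By continuity, the factorization lifts to a neighbourhood of the identity in $\widetilde{\mathrm{Diff}}_0(T)$. Such a neighbourhood generates the group. Hence every element is a finite product of conjugates of translation paths $\tau_a$, and factors with $a=0$ may be omitted.

**A.3 Open Books**

On a closed oriented three-manifold, every cooriented plane field is homotopic to a contact structure (Lutz–Martinet; see [6, Chapter 4]). By Giroux [8], this contact structure is supported by an open book. In particular, it has a Reeb field tangent to the binding and positively transverse to the pages. Closed orientable three-manifolds are parallelizable, so we may start with a trivial plane field. The normal bundle of the Reeb field is then trivial.

**A.4 Immersions of Surfaces**

Let $F$ be a compact connected surface with nonempty boundary. The map $x\mapsto dx$, from immersions $F\to\mathbf R^2$ to coframes of $F$, is a weak homotopy equivalence. This is a case of Phillips's submersion theorem [15].
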